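# A short proof of the tensor induction theorem for modular representations of $\mathrm{GL}_2(\mathbb Q_{p^f})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite unramified extension of $\mathbb Q_p$ and $\pi$ the representation of $\mathrm{GL}_2(K)$ on a Hecke eigenspace of mod $p$ automorphic forms for a definite unitary group. Breuil, Herzig, Hu, Morra and Schraen proved that, when the local Galois representation is semisimple and sufficiently generic, Breuil's generalization of Colmez's functor sends $\pi$ to a sum of copies of its tensor induction. We give a short proof, under the same hypotheses and for any multiplicity, without multivariable $(\varphi,\Gamma)$-modules. We also recover their theorem on generation by the socle.

## 1. Introduction

### 1.1. Preamble

Let $K=\mathbb Q_{p^f}$. To a generic two-dimensional mod $p$ representation $\bar\rho$ of $\mathrm{Gal}(\overline K/K)$, Breuil and Paškūnas [BP12] attached a family of diagrams. For semisimple $\bar\rho$, Breuil [Br11] built an explicit $(\varphi,\Gamma)$-module from each diagram, and found the parameters for which it gives the tensor induction of $\bar\rho^\vee$. Dotto and Le [DL21] showed that these are the parameters occurring in cohomology with multiplicity one.

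A diagram is only a finite-dimensional piece of a representation $\pi$. Breuil [Br15] later defined a functor $V$, extending that of Colmez [Col10a], which depends on all of $\pi$. Breuil, Herzig, Hu, Morra and Schraen computed $V(\pi)$ for Hecke eigenspaces in [BHHMS25, Thm. 1.3.1 and Thm. 3.4.4.3]. This is the theorem we reprove.

Its refinements [BHHMS22], [Wan24a], [Wan24b], [Ber26] build on the method of [BHHMS25]. Neighbouring results have recently received simpler proofs, see [DLH26] for the Gelfand–Kirillov dimension and [DLLM26] for finite length. We know of no simpler computation of $V(\pi)$ in the literature.

### 1.2. The conjecture

Let $\mathbb F$ be a sufficiently large finite field of characteristic $p$. Put
$$n(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad N_0=n(\mathcal O_K),\qquad N_1=\{n(\xi)\in N_0:\mathrm{Tr}_{K/\mathbb Q_p}\xi=0\}.$$
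The trace identifies $\mathbb F[[N_0/N_1]]$ with $\mathbb F[[\mathbb Z_p]]=\mathbb F[[X]]$, where $X=[1]-1$.

Let $\pi$ be a smooth representation of $\mathrm{GL}_2(K)$ over $\mathbb F$. The $\mathbb F[[X]]$-module $\pi^{N_1}$ carries the operator $F=\sum_{n\in N_1/N_1^p}nt$, and $\gamma\in\Gamma=\mathbb Z_p^\times$ acts on it through $\mathrm{diag}(\gamma,1)$. Let $\mathcal M(\pi)$ be the directed set of $\Gamma$-stable, finitely generated $\mathbb F[[X]][F]$-submodules $M\subseteq\pi^{N_1}$ with $\dim M[X]<\infty$.

For $M\in\mathcal M(\pi)$, the space $D_M=M^\vee[1/X]$ is an étale $(\varphi,\Gamma)$-module [Br15, Lemme 2.6]. Here $X$ and $\psi$ act as the transposes of $X$ and $F$, and $\Gamma$ acts contragrediently. With $\mathbf V$ Fontaine's covariant functor and $\omega$ the mod $p$ cyclotomic character, one sets
$$V(\pi)=\varinjlim_{M\in\mathcal M(\pi)}\mathbf V(D_M)^\vee\otimes\omega^f .$$
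The transition maps are injective.

Now let $\pi$ be the Hecke eigenspace of a global Galois representation $\bar r$. Let $\tilde v$ be the relevant place, with completion $K$, and put $\bar\rho=\bar r_{\tilde v}\otimes\omega$. After a twist, the two-dimensional case of [BHHMS25, Conj. 1.2.5] says that $V(\pi)$ is a nonzero sum of copies of the tensor induction $\mathrm{ind}_K^{\otimes\mathbb Q_p}\bar\rho$.

### 1.3. Results

Throughout, $\bar\rho$ is semisimple. Up to twist, its restriction to inertia is $\omega_f^h\oplus1$ or $\omega_{2f}^h\oplus\omega_{2f}^{p^fh}$, with $h=\sum_{j=0}^{f-1}(r_j+1)p^j$. We call $\bar\rho$ *$m$-generic* if $m\le r_j\le p-3-m$ for all $j$, where $r_0$ is replaced by $r_0-1$ if $\bar\rho$ is irreducible.

**Theorem 1.3.1.** *Let $\pi$ be a Hecke eigenspace as in §4.1, with $\bar\rho$ semisimple and $\max\{12,2f-1\}$-generic. Then there is an integer $r\ge1$ such that*
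$$V(\pi)\cong\big(\mathrm{ind}_K^{\otimes\mathbb Q_p}\bar\rho\big)^{\oplus r}.$$

Most of the proof is local. Let $G_0=\mathrm{GL}_2(\mathcal O_K)$, and let $K_1\subset I_1\subset I$ be its first congruence, pro-$p$ Iwahori and Iwahori subgroups. Let $\Lambda$ be the Iwasawa algebra over $\mathbb F$ of $I_1$ modulo its centre, with maximal ideal $\mathfrak m$. Let $D_0(\bar\rho)$ be the Breuil–Paškūnas representation of $G_0$ (§2.1). We consider smooth $\pi$ with a central character such that:

* **(A)** $\pi^{K_1}\cong D_0(\bar\rho)^{\oplus r}$ as a representation of $G_0$, for some $r\ge1$;
* **(B)** each character of $I$ occurring in $\pi^{I_1}=\pi[\mathfrak m]$ has the same multiplicity in $\pi[\mathfrak m^3]$ as in $\pi[\mathfrak m]$.

The space $B=(\mathrm{soc}_{G_0}\pi)^{I_1}$ then has dimension $2^fr$ and carries a weight cycling operator $S$. When $S$ returns to a scalar along each cycle, these scalars $\nu$ determine an explicit $(\varphi,\Gamma)$-module $\mathcal E(\nu)$ of rank $2^f$ (§2.3).

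**Theorem 1.3.2.** *Assume that $\bar\rho$ is $(2f-1)$-generic and that $\pi$ satisfies (A) and (B). If $\pi$ has cycling constants $\nu$, then $V(\pi)\cong\mathbf V(\mathcal E(\nu))^{\oplus r}$.*

We outline the proof. Write $\mathbb F[[N_0]]=\mathbb F[[Y_0,\dots,Y_{f-1}]]$. Both bounds on $V(\pi)$ come from one fact (Lemma 2.2.2): *an $I_1$-fixed vector which lies in $Y_j\,\pi[\mathfrak m^3]$ for every $j$ belongs to $B$.*

For the upper bound, an induction based on $t^{-1}K_1t\subseteq I_1$ shows that the $X$-torsion of the divisible part of any $M$ consists of such vectors. Hence $\dim V(\pi)\le\dim B$. This replaces the ring $A$, the functor $D_A$ and the comparison theorem of [BHHMS25, §3.1].

For the lower bound, one must know that certain monomials in the $Y_j$ kill vectors of $t\sigma$, for $\sigma$ a Serre weight of $\pi$. We consider a nonzero vector which is extremal for a weighted degree. By the same fact it lies in $B$, and its character then bounds its degree. This replaces the case analysis of [BHHMS25, §3.2.3].

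Finally, we show that a Hecke eigenspace of any multiplicity has the Dotto–Le constants, by mapping its patched module to a minimal one. This uses the main theorem of [DL21] as stated, whereas [BHHMS25, §3.4.3] reworks its proof.

The vanishing result behind the lower bound also gives [BHHMS25, Thm. 1.3.8 and Cor. 1.3.10]: in the minimal case $\pi$ is generated by its $G_0$-socle, and is irreducible if $\bar\rho$ is (§3.5).

We use no lemma of [BHHMS25]. We do rely on the earlier work on which it relies: the facts on finite groups recalled in §2.1 and §2.3, the results of [BHHMS23] behind (A) and (B), and the theorem of [Br11] and [DL21]. None of these concerns $V(\pi)$. The global inputs are stated in §4.2; see Remark 4.2.2 for their use with unitary groups. We do not reprove the exactness of $V$, which is not needed.

### 1.4. Notation

Put $q=p^f$ and $\varepsilon=(-1)^{f-1}\in\mathbb F$. Indices $j$ lie in $\mathbb Z/f\mathbb Z$, represented by $0,\dots,f-1$. Fix $\kappa_0:\mathbb F_q\hookrightarrow\mathbb F$ and let $\kappa_j=\kappa_0^{p^j}$. Uniformizers correspond to geometric Frobenius elements.

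Let $H\subset I$ be the diagonal matrices with Teichmüller entries, and $\alpha_j(\mathrm{diag}([a],[d]))=\kappa_j(a/d)$. The matrix $\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ normalizes $I$, and $t\in G_0\Pi$. We write $\chi^s$ for the conjugate of a character $\chi$ by $\Pi$, and $\mathrm{Ind}$ for $\mathrm{Ind}_I^{G_0}$.

For $\underline a\in\mathbb Z^f$ put $|\underline a|=\sum a_j$, $\alpha^{\underline a}=\prod\alpha_j^{a_j}$ and $\underline a^+=(a_{j+1})_j$. Inequalities between tuples are componentwise, and $\underline e_j$ are the standard basis vectors. Set
$$Y_j=\sum_{a\in\mathbb F_q^\times}\kappa_j(a)^{-1}n([a]),\qquad Z_j=\Pi Y_j\Pi^{-1}\in\mathbb F[K_1].$$
These multiply $H$-eigencharacters by $\alpha_j$ and $\alpha_j^{-1}$ respectively. Directly from the definition,
$$t\,\underline Y^{\underline a}=\underline Y^{p\underline a^+}t,\qquad n(\xi)-1\equiv-\sum_j\kappa_j(\bar\xi)Y_j\pmod{(Y_0,\dots,Y_{f-1})^2}.\tag{1}$$
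As $[a]$ and $[a^p]$ have the same trace, all $Y_j$ have the same image $Y$ in $\mathbb F[[X]]$. By (1), $Y\equiv-X\bmod X^2$. Hence the $Y_j-Y_0$ generate the kernel of $\mathbb F[[N_0]]\to\mathbb F[[X]]$.

In §2 and §3, $\bar\rho$ is $(2f-1)$-generic, so that $p\ge 5$, and $\pi$ satisfies (A) and (B).

## 2. Preliminaries

### 2.1. Combinatorial results

We recall the characters of $D_0(\bar\rho)^{I_1}$ and prove the two properties of them that we need.

Let $W(\bar\rho)$ be the set of Serre weights of $\bar\rho$, and $\chi_\sigma$ the character of $I$ on $\sigma^{I_1}$. By [BP12, §13], $D_0(\bar\rho)=\bigoplus_{\sigma\in W(\bar\rho)}D_{0,\sigma}$, where $D_{0,\sigma}$ is the largest representation of $\mathrm{GL}_2(\mathbb F_q)$ with socle $\sigma$ such that $D_{0,\sigma}/\sigma$ has no constituent in $W(\bar\rho)$. Moreover $D_0(\bar\rho)^{I_1}$ is multiplicity free. Let $\mathscr P$ be the set of its characters.

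We use the description of $\mathscr P$ and $W(\bar\rho)$ in [Br14, §4] and [BP12, §11]. Choose $\eta\in\{0,1\}^f$, and for each $j$ choose $\lambda_j$ in the column $(\eta_{j-1},\eta_j)$ below. The last two rows replace the first two when $j=0$ and $\bar\rho$ is irreducible. The integer $b_j$ is defined by $2b_j=r_j-\lambda_j+p\eta_j-\eta_{j-1}$.

| | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $\lambda_j$ | $r_j,\ r_j+2$ | $r_j+1$ | $p-2-r_j$ | $p-3-r_j,\ p-1-r_j$ |
| $b_j$ | $0,\ -1$ | $-1$ | $r_j+1$ | $r_j+1,\ r_j$ |
| $\lambda_0$ | $r_0$ | $r_0-1,\ r_0+1$ | $p-2-r_0,\ p-r_0$ | $p-1-r_0$ |
| $b_0$ | $0$ | $0,\ -1$ | $r_0+1,\ r_0$ | $r_0$ |

Up to one fixed twist, $\mathscr P$ consists of the highest weight characters of the Serre weights $(\lambda_0,\dots,\lambda_{f-1})\otimes\det^{\sum b_jp^j}$. These characters are $\chi_0\alpha^{-\underline b}$, for a fixed $\chi_0$. The $2^f$ weights in $W(\bar\rho)$ are obtained by always choosing the first entry. In particular, every $(\ell_0,\dots,\ell_{f-1})\otimes\det^e\in W(\bar\rho)$ satisfies
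$$2f-1\le\ell_j\le p-1-2f.\tag{2}$$

**Lemma 2.1.1.**

1. *If $\chi\in\mathscr P$ is not of the form $\chi_\sigma$ with $\sigma\in W(\bar\rho)$, then $\chi\alpha_j^{-1}\in\mathscr P$ for some $j$.*
2. *Let $\sigma\in W(\bar\rho)$ and $\underline i\ge0$ with $0<|\underline i|\le2f-2$. Then $\mathrm{Ind}\,(\chi_\sigma\alpha^{-\underline i})^s$ has no constituent in $W(\bar\rho)$.*

*Proof.* (1) A second entry was chosen for some $j$. Replacing it by the first raises $b_j$ by one.

(2) Put $\chi=\chi_\sigma\alpha^{-\underline i}$. The representations $\mathrm{Ind}\,\chi^s$ and $\mathrm{Ind}\,\chi$ have the same constituents. Suppose that one lies in $W(\bar\rho)$, and take a quotient of $\mathrm{Ind}\,\chi$ which is minimal with this property. Its socle is irreducible and is its only constituent in $W(\bar\rho)$. So it embeds in $D_0(\bar\rho)$, and $\chi\in\mathscr P$.

Let $(\eta,\underline b)$ and $(\eta',\underline b')$ be the parameters of $\chi_\sigma$ and $\chi$, and put $\underline d=\underline b+\underline i-\underline b'$. Then $q-1$ divides $\sum d_jp^j$. We have $|d_j|\le r_j+2f\le p-1$, and the last inequality is strict for $j\neq0$. Since $\underline i\ne0$ forces $f>1$, it follows that $\sum d_jp^j=0$, and then that $\underline d=0$.

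If $\eta_j=0$ then $b'_j\le2f-2<r_j$, and if $\eta_j=1$ then $b'_j\ge r_j>0$. Thus $\eta'=\eta$. For a given $\eta$ the first entries give the largest $b_j$, so $\underline i=0$, a contradiction. ∎

### 2.2. The $\mathfrak m$-adic filtration on $\pi$

We draw two consequences from (B).

Put $\pi_n=\pi[\mathfrak m^{n+1}]$ for $n\ge0$, $\pi_n=0$ for $n<0$, and $\mathrm{gr}\,\pi=\bigoplus\pi_n/\pi_{n-1}$. Condition (B) says that an $H$-eigenvector of $\pi_2$ with character in $\mathscr P$ lies in $\pi_0$.

By [BHHMS23, §5.3], the classes $y_j,z_j$ of $Y_j,Z_j$ form a basis of $\mathfrak m/\mathfrak m^2$. In $\mathrm{gr}\,\Lambda$, those with different indices commute and $h_j=[y_j,z_j]$ is central. The next lemma is from the same section; we recall its proof.

**Lemma 2.2.1.** *The elements $y_jz_j$ and $z_jy_j$ kill $\mathrm{gr}\,\pi$. Consequently a vector of $\pi_n$ lies in $\pi_{n-1}$ as soon as it is killed by all monomials $\underline Z^{\underline b}\underline Y^{\underline a}$ of degree $n$, or by all monomials $\underline Y^{\underline a}\underline Z^{\underline b}$ of degree $n$.*

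*Proof.* The operators $Y_jZ_j$ and $Z_jY_j$ commute with $H$ and map $\pi_2$ to $\pi_0$. By (B) they kill $\pi_2$. Let $v\in\mathrm{gr}_n\pi$ with $n\ge2$, and $a\in\mathfrak m^{n-2}/\mathfrak m^{n-1}$. Then $ah_jv=h_jav=0$. As $a$ is arbitrary, $h_jv=0$. So $\mathrm{gr}\,\Lambda$ acts through a commutative quotient, and the same argument now applies to $y_jz_j$. ∎

**Lemma 2.2.2.** *We have $\pi_0\cap\bigcap_jY_j\pi_2\subseteq B$.*

*Proof.* The left side is $H$-stable. Let $v\ne0$ be an eigenvector in it, of character $\chi\in\mathscr P$. For each $j$ write $v=Y_jv_j$, with $v_j\in\pi_2$ of character $\chi\alpha_j^{-1}$. As $v_j\notin\pi_0$, (B) gives $\chi\alpha_j^{-1}\notin\mathscr P$. By Lemma 2.1.1(1), $\chi=\chi_\sigma$ for some $\sigma\in W(\bar\rho)$. Since $D_0(\bar\rho)^{I_1}$ is multiplicity free, $v\in B$. ∎

### 2.3. Weight cycling

We define $S$ and $\mathcal E(\nu)$, following [Br11]. Only (A) is used here.

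Write $B=\bigoplus_{\sigma\in W(\bar\rho)} B_\sigma$, where $B_\sigma$ is the $\chi_\sigma$-eigenspace of $\pi^{I_1}$. A nonzero $x\in B_\sigma$ generates a copy of $\sigma=(\ell_0,\dots,\ell_{f-1})\otimes\det^e$. On this tensor product of symmetric powers, $-Y_j$ is the raising operator of the $j$-th factor, so that
$$n(\xi)=\sum_{0\le\underline k\le\underline\ell}\ \prod_j\frac{(-\kappa_j(\bar\xi)Y_j)^{k_j}}{k_j!}\quad\text{on }\sigma.\tag{3}$$
The copy has a unique basis of $H$-eigenvectors $x_{\underline i}$, $0\le\underline i\le\underline\ell$, with $x_0=x$ and $Y_jx_{\underline i}=x_{\underline i-\underline e_j}$. Here and below, $x_{\underline i}=0$ if some $i_j<0$. The characters $\chi_\sigma\alpha^{-\underline i}$ of these basis vectors are distinct.

The $I$-eigenvector $\Pi x$ lies in a copy of a single $D_{0,\tau}$. So it generates the quotient of $\mathrm{Ind}\,\chi_\sigma^s$ with socle $\tau$. The map $\delta:\sigma\mapsto\tau$ is a permutation of $W(\bar\rho)$ [Br11, §5].

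For $0\le i=\sum i_jp^j\le q-1$ put $T_i=\sum_{a\in\mathbb F_q}\kappa_0(a)^in([a])\in\mathbb F[N_0/N_0^p]$, with $0^0=1$. The binomial theorem gives $Y_jT_i=i_jT_{i-p^j}$, and $T_{q-1}=T_0-1$. Hence
$$T_i=\varepsilon\prod_j i_j!\,Y_j^{p-1-i_j}\qquad(i<q-1).$$
Write $\tau=(s_0,\dots,s_{f-1})\otimes\det^{e'}$. By this formula, the bases of the constituents of $\mathrm{Ind}\,\chi^s_\sigma$ given in [BP12, Lemma 2.7] yield the following. There is a tuple $\underline c=\underline c(\sigma)$, with $c_j\in\{s_j,p-1\}$, such that the vectors $\underline Y^{\underline c-\underline a}tx$ for $0\le\underline a\le\underline s$, $\underline a\neq\underline s$, lie in the socle $\tau$, and $\underline Y^{\underline c}tx$ spans $\tau^{I_1}$.

We define an isomorphism $S:B_\sigma\to B_\tau$ by $Sx=\varepsilon\,\underline Y^{\underline c}tx$. By (2) we may take $\underline a=(2f-2,\dots,2f-2)$ above. Applying monomials to that vector gives
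$$\varepsilon\,\underline Y^{\underline c-\underline a}tx=(Sx)_{\underline a}\qquad\text{for all }\underline a\in\mathbb Z^f\text{ with every }a_j\le2f-2.\tag{4}$$

We say that $\pi$ *has cycling constants* $\nu=(\nu_o)$ if, for each orbit $o$ of $\delta$ and each $\sigma\in o$, the operator $S^{|o|}$ acts on $B_\sigma$ by the scalar $\nu_o$.

For an orbit $o=\{\sigma_i=\delta^i\sigma_0\}$ of length $n$, let $\mathcal E_o$ be the étale $(\varphi,\Gamma)$-module with basis $e_0,\dots,e_{n-1}$ such that, with $e_n=\nu_oe_0$,
$$\varphi(e_i)=X^{-|\underline c(\sigma_i)|}e_{i+1},\qquad\gamma(e_i)\in\chi_{\sigma_i}(\mathrm{diag}(\gamma,1))\,(1+X\mathbb F[[X]])\,e_i.\tag{5}$$
Put $\mathcal E(\nu)=\bigoplus_o\mathcal E_o$. For $r=1$ this is the dual of the module attached to the diagram of $\pi$ in [Br11, §4]. (The operator used there is $\prod_j(p-1-c_j)!\cdot S$, and this factor cancels against the same factor in the definition of $\varphi$.)

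**Lemma 2.3.1.** *A $(\varphi,\Gamma)$-module with a basis satisfying (5) up to factors $u_i\in1+X\mathbb F[[X]]$ in $\varphi(e_i)$ is isomorphic to $\mathcal E_o$.*

*Proof.* Multiplying $e_i$ by $\prod_{m\ge0}\varphi^m(u_{i-1-m})$, with indices modulo $n$, removes the factors. Two actions of $\gamma$ as in (5) then differ on $e_i$ by an element of $1+X\mathbb F[[X]]$ fixed by $\varphi^n$, which must be $1$. ∎

### 2.4. The dual of $D_M$

We replace $D_M$ by a $(\varphi,\Gamma)$-module which maps to $M$.

**Lemma 2.4.1.** *Let $M\in\mathcal M(\pi)$ and $E_M=\mathrm{Hom}_{\mathbb F((X))}\big(D_M,\mathbb F((X))\frac{dX}{1+X}\big)$. There is an $\mathbb F[[X]]$-linear $\Gamma$-equivariant map $\mathrm{pr}:E_M\to M$ with $\mathrm{pr}\circ\varphi=F\circ\mathrm{pr}$, whose kernel is an $\mathbb F[[X]]$-lattice. Moreover $V(\pi)=\varinjlim\mathbf V(E_M)\otimes\omega^{f-1}$.*

*Proof.* The residue pairing identifies $E_M$ with the continuous $\mathbb F$-linear dual of $D_M$. It is $\Gamma$-invariant and makes $\varphi$ the transpose of $\psi$ [Col10b, §I]. Let $\mathrm{pr}$ be the transpose of $M^\vee\to D_M$. Its kernel is the orthogonal of a lattice, hence a lattice. Finally $\mathbf V(E_M)=\mathbf V(D_M)^\vee\otimes\omega$. ∎

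## 3. Tensor induction: the local results

### 3.1. Upper bound for $V(\pi)$

We bound the dimension of $V(\pi)$ by that of $B$.

**Proposition 3.1.1.** *We have $\dim_{\mathbb F}V(\pi)\le2^fr$.*

*Proof.* Fix $M\in\mathcal M(\pi)$. Let $E^+=\ker(\mathrm{pr})$ and $M_n=\mathrm{pr}(X^{-n-1}E^+)$. These are finite-dimensional subspaces of $\pi^{N_1}$, and
$$M_{-1}=0,\qquad Y_jM_n=M_{n-1}\ \text{ for all }j,\qquad\dim_{\mathbb F}M_0=\dim_{\mathbb F((X))}E_M.$$

*Step 1: there is $d\ge0$ such that $M_n\subseteq\pi_{n+d}$ for all $n$.* As $E_M$ is étale, $\mathbb F[[X]]\varphi(E^+)$ is a lattice. So for $n$ larger than some $n_0\geq 0$ we have $X^{-n-1}E^+\subseteq X^{-pn}\mathbb F[[X]]\varphi(E^+)$, and hence
$$M_n\subseteq\mathbb F[[X]]\,F(M_{n-1})\subseteq\mathbb F[[N_0]]\,t\,M_{n-1}.\tag{6}$$
Choose $d$ which works for $n\le n_0$. Let $n>n_0$ and assume inductively that $\mathfrak m^{n+d}$ kills $M_{n-1}$. By Lemma 2.2.1 it suffices to show that every monomial $\underline Z^{\underline b}\underline Y^{\underline a}$ of degree $>n+d$ kills $M_n$.

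If $\underline a\ne0$, this follows from $Y_jM_n=M_{n-1}$. If $\underline a=0$, the monomial lies in the $(n+d)$-th power of the augmentation ideal of $K_1$. That power kills the right side of (6), because $N_0$ normalizes $K_1$ and $t^{-1}K_1t\subseteq I_1$.

*Step 2: if $d\ge1$ works, so does $d-1$.* We use induction on $n$, starting from $M_{-1}=0$. Let $v\in M_n$ with $n\ge0$. Then $Y_jv\in M_{n-1}\subseteq\pi_{n+d-2}$. Also $v=Y_jv'$ with $v'\in M_{n+1}\subseteq\pi_{n+d+1}$, so $Z_jv=Z_jY_jv'\in\pi_{n+d-2}$ by Lemma 2.2.1. The $Y_j,Z_j$ generate $\mathfrak m$ and $n+d\ge1$, so $v\in\pi_{n+d-1}$.

Thus $d=0$ works. Then $M_0\subseteq\pi_0$ and $M_0=Y_jM_1\subseteq Y_j\pi_1$ for all $j$. Lemma 2.2.2 gives $M_0\subseteq B$, so $\dim E_M\le2^fr$. ∎

### 3.2. A vanishing result

We extend (4) from the vector $tx$ to the space $t\sigma$.

Fix $0\ne x\in B_\sigma$, and keep $\underline\ell$, $\tau$, $\underline c$ as in §2.3. Put $\underline m=p\underline\ell^++\underline c$ and
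$$v_{\underline a}=\varepsilon\,\underline Y^{\underline m-\underline a}\,t\,x_{\underline\ell}\qquad(\underline a\in\mathbb Z^f,\ \underline a\le\underline m).$$
Only finitely many $v_{\underline a}$ are nonzero, since $\pi$ is smooth. By (1),
$$v_{p\underline i^++\underline c-\underline k}=\varepsilon\,\underline Y^{\underline k}\,t\,x_{\underline i}\qquad(\underline i\le\underline\ell,\ \underline k\ge0).\tag{7}$$
In particular $v_0=Sx$, and $v_{\underline a}$ has character $\chi_\tau\alpha^{-\underline a}$.

Fix $\underline w\in\{1,2\}^f$. Let $U_d$ be the span of the $v_{\underline a}$ with $\underline w\cdot\underline a\le d$.

**Lemma 3.2.1.** *We have $\mathfrak mU_d\subseteq U_{d-1}$.*

*Proof.* Give $Y_j$ the weight $w_j$. Since $I_1=N_0K_1$, it suffices to prove $(g-1)U_d\subseteq U_{d-1}$ for $g\in N_0$ and for $g\in K_1$. The first case is clear.

Let $g=1+p\left(\begin{smallmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{smallmatrix}\right)$ and $\xi\in\mathcal O_K$. Then $g\,n(\xi)\,t=n(\xi)\,t\,g_\xi$, where $g_\xi\in I_1$ has upper right entry
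$$P(\xi)=g_{12}+(g_{11}-g_{22})\xi-g_{21}\xi^2.$$
So $g_\xi$ acts on $\sigma$ as $n(P(\xi))$.

Let $\partial_j$ be the continuous linear operator on $\mathbb F[[N_0]]$ sending $n(\xi)$ to $\kappa_j(\bar\xi)n(\xi)$. It is a derivation, because $\kappa_j$ is additive. It therefore lowers weights by at most $2$. The operator $P_j:n(\xi)\mapsto\kappa_j(\overline{P(\xi)})n(\xi)$ is a polynomial of degree $\le2$ in $\partial_j$, so it lowers weights by at most $4$. By (3) and (1), for $\mu=n(\xi)$ and hence for all $\mu\in\mathbb F[[N_0]]$,
$$(g-1)\,\mu\,t\,x_{\underline\ell}=\sum_{0\le\underline k\le\underline\ell,\ \underline k\ne0}\Big(\prod_j\frac{(-P_j)^{k_j}}{k_j!}\Big)(\mu)\cdot\underline Y^{p\underline k^+}\,t\,x_{\underline\ell}.$$
Each term raises the weight by at least $(p-4)|\underline k|\ge1$. ∎

**Proposition 3.2.2.** *If $v_{\underline a}\ne0$, then $\underline w\cdot\underline a\ge0$.*

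*Proof.* Choose $v_{\underline a}\ne0$ with $d=\underline w\cdot\underline a$ minimal, and suppose that $d<0$. By division with remainder, $\underline a=p\underline i^++\underline c-\underline k$ with $\underline i\le\underline\ell$ and $0\le k_j\le p-1$. By (7), $\underline i\ge0$. From $d<0$ we get $p\,\underline w\cdot\underline i^+<(p-1)|\underline w|$, so $\underline w\cdot\underline i^+<|\underline w|$. This gives $|\underline i|\le2f-2$: if some $w_j=1$ then $|\underline w|\le 2f-1$, and otherwise $|\underline i|<f$.

By (2), $i_j<\ell_j$ for every $j$. Hence $v_{\underline a+\underline e_j}$ is defined, and it lies in $U_{d+2}$. Since $U_{d-1}=0$, Lemma 3.2.1 gives $v_{\underline a}\in\pi_0$ and $v_{\underline a+\underline e_j}\in\pi_2$. As $v_{\underline a}=Y_jv_{\underline a+\underline e_j}$, Lemma 2.2.2 shows that $v_{\underline a}\in B$. So $v_{\underline a}$ generates a Serre weight $\sigma'\in W(\bar\rho)$.

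By (7), $\sigma'$ lies in the $G_0$-representation generated by the $\Pi x_{\underline i'}$ with $0\le\underline i'\le\underline i$. Modulo $\langle G_0\Pi x\rangle$, this representation is filtered by quotients of the $\mathrm{Ind}\,(\chi_\sigma\alpha^{-\underline i'})^s$ with $\underline i'\ne0$. By Lemma 2.1.1(2), $\sigma'\subseteq\langle G_0\Pi x\rangle$, whose socle is $\tau$. Thus $\sigma'\cong\tau$ and $\alpha^{\underline a}=1$.

The tuples $p\underline b^+-\underline b$, $\underline b\in\mathbb Z^f$, form a subgroup of index $q-1$ contained in the kernel of $\underline a\mapsto\alpha^{\underline a}$. They therefore form the whole kernel, and $a_j=pb_{j+1}-b_j$ for some $\underline b$. Let $b_{j+1}$ be the smallest entry of $\underline b$. If it were negative, we would have $a_j\le-(p-1)$, whereas $a_j\ge c_j-(p-1)>-(p-1)$. Hence $\underline b\ge0$, and $d\ge(p-2)|\underline b|\ge0$, a contradiction. ∎

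**Corollary 3.2.3.** *If $\underline a\le\underline m$ and $|\underline a|\le f-1$, then $v_{\underline a}=(Sx)_{\underline a}$.*

*Proof.* If every $a_j\le2f-2$, this is (4). Otherwise some $a_j>2f-2$. Then $\underline a$ has a negative entry, so $(Sx)_{\underline a}=0$. For $\underline w=(2,\dots,2)-\underline e_j$ we have $\underline w\cdot\underline a=2|\underline a|-a_j<0$, so $v_{\underline a}=0$ as well. ∎

### 3.3. The operator $F$

We deduce a relation in $\pi^{N_1}$. The vectors and the relation are variants of those found in [BHHMS25, §3.2].

Put $\Theta=\prod_{j=1}^{f-1}(Y_j-Y_0)^{p-1}$. Since $(a-b)^{p-1}=\sum_{k=0}^{p-1}a^kb^{p-1-k}$ in characteristic $p$,
$$\Theta=\sum_{\underline k}\underline Y^{\underline k},\qquad\text{summed over }\ 0\le k_1,\dots,k_{f-1}\le p-1,\quad|\underline k|=(p-1)(f-1).\tag{8}$$

**Lemma 3.3.1.** *The operator $\Theta t$ preserves $\pi^{N_1}$, and $F=\varepsilon u\,\Theta t$ on $\pi^{N_1}$ for some $u\in1+X\mathbb F[[X]]$.*

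*Proof.* We may assume $f>1$. By (1), the ideal $\mathfrak n$ generated by the $(Y_j-Y_0)^p$ kills $t\pi^{N_1}$. This gives the first assertion.

Let $n(\xi_1),\dots,n(\xi_{f-1})$ be a $\mathbb Z_p$-basis of $N_1$, so that $F=\prod_i(n(\xi_i)-1)^{p-1}\,t$. Write $n(\xi_i)-1=\sum_{j\ge1}A_{ij}(Y_j-Y_0)$. By (1), $A_{ij}$ has constant term $-\kappa_j(\bar\xi_i)$, and $A$ is invertible over the local ring $\mathbb F[[N_0]]$. Then
$$\prod_i(n(\xi_i)-1)^{p-1}\equiv\det(A)^{p-1}\,\Theta\pmod{\mathfrak n}.$$
Indeed, this rule for a linear change of variables is clear for diagonal and elementary matrices, and these generate the general linear group of a local ring.

Let $\Delta=\det(\kappa_j(\bar\xi_i))_{1\le i,j\le f-1}$. Raising to the $p$-th power shifts the columns, and $\kappa_0=-\sum_{j\ge1}\kappa_j$ on elements of trace zero. So $\Delta^p=(-1)^{f-1}\Delta$, and $\det(A)^{p-1}$ has constant term $\varepsilon$. ∎

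For $0\ne x\in B_\sigma$ put
$$\hat x=\sum_{\underline i\ge0,\ |\underline i|=f-1}x_{\underline i}.$$
The vector $Y_j\hat x=\sum_{|\underline i|=f-2}x_{\underline i}$ does not depend on $j$, so $\hat x\in\pi^{N_1}$. Moreover
$$Y^{f-1}\hat x=x,\qquad\gamma\hat x=\chi_\sigma(\mathrm{diag}(\gamma,1))\,\bar\gamma^{\,1-f}\,\hat x.\tag{9}$$

**Proposition 3.3.2.** *We have $Y^{|\underline c(\sigma)|}F\hat x=u\,\widehat{Sx}$.*

*Proof.* By Lemma 3.3.1, (7) and Corollary 3.2.3,
$$Y^{|\underline c|}F\hat x=u\,\varepsilon\,\underline Y^{\underline c}\,\Theta\,t\,\hat x=u\sum_{\underline i,\underline k}v_{p\underline i^+-\underline k}=u\sum_{\underline i,\underline k}(Sx)_{p\underline i^+-\underline k}.$$
Here $\underline i\ge0$, $|\underline i|=f-1$ and $\underline k$ is as in (8), so that $|p\underline i^+-\underline k|=f-1$.

Each $\underline a\ge0$ with $|\underline a|=f-1$ occurs exactly once as $p\underline i^+-\underline k$. For $j\ge1$ we must take $i_{j+1}=\lceil a_j/p\rceil\in\{0,1\}$, and this determines $k_j$. The two sum conditions then determine $i_1\ge0$ and $k_0$, and they force $a_0=pi_1-k_0$. ∎

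### 3.4. Lower bound for $V(\pi)$

We prove Theorem 1.3.2.

For $0\ne x\in B_\sigma$, consider the cyclic modules $\mathbb F[[X]]\,F^k\widehat{S^{-k}x}$, $k\ge0$. Applying $F^k$ to Proposition 3.3.2 shows that each is the product of the next by a positive power of $X$. By (9), their union $M_x$ is isomorphic to $\mathbb F((X))/\mathbb F[[X]]$, has socle $\mathbb Fx$, and is $\Gamma$-stable. Clearly $F(M_x)\subseteq M_{Sx}$.

For each orbit $o$ of $\delta$, choose a basis of one $B_\sigma$ with $\sigma\in o$, and take its images under $S^i$ for $0\le i<|o|$. This gives a basis $\mathcal B$ of $B$. The sum $M=\sum_{x\in\mathcal B}M_x$ is direct, because the socles are independent. It is generated over $\mathbb F[[X]][F]$ by the $\hat x$. So $M\in\mathcal M(\pi)$.

Correspondingly, $E_M$ is the direct sum of the $\Gamma$-stable lines
$$E_x=\{e\in E_M:\mathrm{pr}(X^{-n}e)\in M_x\text{ for all }n\},\qquad x\in\mathcal B,$$
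and $\varphi(E_x)\subseteq E_{Sx}$. Choose $e(x)\in E_x$ with $\mathrm{pr}\,e(x)=\hat x$, and set $e(\lambda x)=\lambda e(x)$ for $\lambda\in\mathbb F^\times$. Two elements of $E_x$ with the same nonzero image under $\mathrm{pr}$ have ratio in $1+X\mathbb F[[X]]$. So Proposition 3.3.2 and (9) give, up to factors in that group,
$$\varphi\,e(x)=(-X)^{-|\underline c(\sigma)|}e(Sx),\qquad\gamma\,e(x)=\chi_\sigma(\mathrm{diag}(\gamma,1))\,\bar\gamma^{\,1-f}e(x).$$

Since $\chi_{\delta\sigma}=\chi_\sigma\alpha^{\underline c(\sigma)}$, we have $\prod_{\sigma\in o}\alpha^{\underline c(\sigma)}=1$. Evaluating at $\mathrm{diag}(-1,1)$ shows that the signs $(-1)^{|\underline c(\sigma)|}$ have product $1$ along each orbit. They can therefore be absorbed in the basis. Lemma 2.3.1 now gives
$$\mathbf V(E_M)\otimes\omega^{f-1}\cong\mathbf V(\mathcal E(\nu))^{\oplus r}.$$
By Lemma 2.4.1 this is a subrepresentation of $V(\pi)$ of dimension $2^fr$. By Proposition 3.1.1 it is all of $V(\pi)$. ∎

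### 3.5. Generation by the socle

We give a second application of Corollary 3.2.3, which is not needed for Theorem 1.3.1. Families of vectors like those below appear in [BHHMS22] and [Wan24a]. The final duality argument is that of [BHHMS25, §3.3.5], with supports in place of multiplicities.

**Lemma 3.5.1.** *Let $0\ne x\in B_\sigma$. The $\mathrm{GL}_2(K)$-representation generated by $x$ contains vectors $x[\underline a]\in\pi_{|\underline a|}$, for $\underline a\in\mathbb Z^f$, such that $Y_jx[\underline a]=x[\underline a-\underline e_j]$, and $x[\underline a]=x_{\underline a}$ when $|\underline a|\le f-1$.*

*Proof.* Iterating the definition of $S$ gives $x=\varepsilon^k\underline Y^{\underline m_k}t^kS^{-k}x$, where $\underline m_0=0$ and $\underline m_{k+1}(\delta\sigma)=p\,\underline m_k(\sigma)^++\underline c(\sigma)$. Put
$$x[\underline a]=\varepsilon^k\,\underline Y^{\underline m_k-\underline a}\,t^kS^{-k}x$$
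for any $k$ with $\underline m_k\ge\underline a$. This does not depend on $k$. It lies in the representation generated by $x$, as $S^{-1}$ is a polynomial in $S$.

Let $|\underline a|\le f-1$. We prove $x[\underline a]=x_{\underline a}$ for all $x$ by induction on $k$, the case $k=0$ being clear. If $\underline a\le\underline m_{k+1}(\delta\sigma)$, write $\underline a=p\underline i^++\underline c-\underline b$ with $\underline i\le\underline m_k(\sigma)$ and $0\le b_j\le p-1$. Then $|\underline i|\le f-1$, so
$$(Sx)[\underline a]=\varepsilon\,\underline Y^{\underline b}t\,x[\underline i]=\varepsilon\,\underline Y^{\underline b}t\,x_{\underline i}.$$
If $\underline i\ge0$, this equals $(Sx)_{\underline a}$ by Corollary 3.2.3. Otherwise $\underline a$ also has a negative entry and both vectors vanish.

In particular, $t^kS^{-k}x$ is killed by all monomials in the $Y_j$ of degree $>|\underline m_k|$. It is also killed by each $Z_j$. By Lemma 2.2.1 it lies in $\pi_{|\underline m_k|}$, so $x[\underline a]\in\pi_{|\underline a|}$. ∎

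Write $\mathrm E^i=\mathrm{Ext}^i_\Lambda(-,\Lambda)$. On duals of admissible representations it carries the $\mathrm{GL}_2(K)$-action of [Koh17].

**Theorem 3.5.2.** *Assume moreover that $\mathrm E^{2f}(\pi^\vee)$ is isomorphic to a twist of $\pi^\vee$. Then $\pi$ is generated by its $G_0$-socle. If $r=1$ and $\bar\rho$ is irreducible, then $\pi$ is irreducible and supersingular.*

*Proof.* Put $y=y_0\cdots y_{f-1}$. Call a finitely generated $\Lambda$-module *negligible* if its graded module is killed by a power of the ideal generated by $y$ and all $h_j$, $y_jz_j$. Any two good filtrations are equivalent, so this does not depend on the good filtration. It passes to subquotients.

Let $\pi'\subseteq\pi$ be a subrepresentation and $B'=B\cap\pi'$. View $B'^\vee$ as a sum of $H$-eigenspaces in $\mathrm{gr}^0(\pi'^\vee)$. For $\lambda\in B'^\vee$, an eigenvector $x\in B'$, and $|\underline a|=|\underline b|$, Lemma 3.5.1 shows that $\underline y^{\underline b}\lambda$ takes on $x[\underline a]$ the value $\pm\lambda(x)$ if $\underline a=\underline b$, and $0$ otherwise. So the map
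$$\mathbb F[y_0,\dots,y_{f-1}]\otimes B'^\vee\to\mathrm{gr}(\pi'^\vee)\tag{10}$$
is injective. In particular $\pi'^\vee$ is not negligible if $\pi'\ne0$.

For $\pi'=\pi$, the map (10) becomes surjective after inverting $y$. Indeed, the $z_j$ then act by zero, and by (B) and Lemma 2.1.1(1) every other eigenspace of $\mathrm{gr}^0(\pi^\vee)$ is killed by some $y_j$.

Now let $\pi'$ be generated by the socle and $N=(\pi/\pi')^\vee$, with the filtration induced from $\pi^\vee$. Since $B'=B$, the kernel $\mathrm{gr}\,N$ of $\mathrm{gr}(\pi^\vee)\to\mathrm{gr}(\pi'^\vee)$ is killed by a power of $y$. The $h_j$ form a central regular sequence in $\mathrm{gr}\,\Lambda$, with commutative quotient $C$ [BHHMS23, §5.3]. So $\mathrm{gr}\,\mathrm E^{2f}(N)$ is a subquotient of
$$\mathrm{Ext}^{2f}_{\mathrm{gr}\Lambda}(\mathrm{gr}\,N,\mathrm{gr}\,\Lambda)\cong\mathrm{Ext}^f_C(\mathrm{gr}\,N,C)$$
by [LvO96, §III.2.2], and $\mathrm E^{2f}(N)$ is negligible.

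By self-duality, the image of $\mathrm E^{2f}(\pi^\vee)\to\mathrm E^{2f}(N)$ is a twist of the dual of a subrepresentation of $\pi$. Being negligible, it is zero. So $\mathrm E^{2f}(N)$ embeds in $\mathrm E^{2f+1}(\pi'^\vee)$ and has grade $>2f$, since $\Lambda$ is Auslander regular. On the other hand, self-duality makes $\pi^\vee$ pure of grade $2f$ [LvO96, §III.4.2]. If $N\ne0$, then $N$ and $\mathrm E^{2f}(N)$ would have grade $2f$. Hence $N=0$.

The last assertion follows from [BP12, Thm. 19.10(i)]: for irreducible $\bar\rho$, a representation with $\pi^{K_1}\cong D_0(\bar\rho)$ which is generated by $\pi^{K_1}$ is irreducible and supersingular. ∎

For Hecke eigenspaces in the minimal case, the self-duality is [HW22, Thm. 8.2], to which Remark 4.2.2 also applies.

## 4. Local-global compatibility

### 4.1. Global setting

We list the hypotheses of Theorem 1.3.1, which are those of [BHHMS25, §3.4.1].

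Let $\mathcal F/\mathcal F^+$ be a CM extension, unramified at all finite places. Assume that $p$ is unramified in $\mathcal F^+$ and that the places above $p$ split in $\mathcal F$. Fix $\tilde v\mid v\mid p$ and put $K=\mathcal F_{\tilde v}$. Let $\mathbf G$ be a unitary group in two variables over $\mathcal O_{\mathcal F^+}$, split by $\mathcal F$, compact at infinity and quasi-split at all finite places.

Let $\bar r:\mathrm{Gal}(\overline{\mathcal F}/\mathcal F)\to\mathrm{GL}_2(\mathbb F)$ be absolutely irreducible with $\bar r^c\cong\bar r^\vee\otimes\omega^{-1}$. We assume that:

1. its restriction to $\mathcal F(\zeta_p)$ is adequate;
2. it is unramified at the inert places;
3. its framed deformation ring is formally smooth at each ramified place not above $p$;
4. it is generic in the sense of [BP12, Def. 11.7] at the places above $p$.

The level $U=\prod U_w$ is hyperspecial at inert places. At split places it is contained in $\mathbf G(\mathcal O_{\mathcal F^+_w})$, with equality above $p$. At an auxiliary place $v_1$, chosen as in [EGS15, §6.6], it is upper unipotent modulo $v_1$.

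Let $S(U^p,\mathbb F)$ be the space of locally constant functions $\mathbf G(\mathcal F^+)\backslash\mathbf G(\mathbb A^\infty_{\mathcal F^+})/U^p\to\mathbb F$, and $\mathfrak m_{\bar r}$ the Hecke ideal of $\bar r$. For $w\mid p$, $w\ne v$, choose $\sigma_w\in W(\bar r_{\tilde w}\otimes\omega)$. We set
$$\pi=\mathrm{Hom}_{U^v}\Big(\bigotimes_{w\mid p,\ w\ne v}\sigma_w,\ S(U^p,\mathbb F)[\mathfrak m_{\bar r}]\Big),\qquad\bar\rho=\bar r_{\tilde v}\otimes\omega,$$
and assume $\pi\ne0$. If $p$ is inert in $\mathcal F^+$, then $\pi$ is the whole eigenspace.

### 4.2. Review of patching functors

We state the global results that we import.

Let $R$ be the framed deformation ring of $\bar\rho$ over $\mathcal O=W(\mathbb F)$. For a nonscalar tame type $\theta$, seen as a representation of $\mathrm{GL}_2(\mathbb F_q)$, let $R^\theta$ be the corresponding potentially Barsotti–Tate quotient. For $\sigma\in W(\bar\rho)$, let $\mathfrak p_\sigma\subset R$ be the prime attached to $\sigma$ in [EGS15, §7].

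Patching produces a complete noetherian local $R$-algebra $(R_\infty,\mathfrak m_\infty)$ with residue field $\mathbb F$, and a compact $R_\infty[\mathrm{GL}_2(K)]$-module $\mathbb M$. Put $M_\infty(L)=\mathrm{Hom}_{G_0}(L,\mathbb M^\vee)^\vee$, with Pontryagin duals. We say that $\mathbb M$ is a *patched module of rank $r$ for $\pi$* if $\pi=(\mathbb M/\mathfrak m_\infty)^\vee$ and the following hold.

* **(P1)** $M_\infty$ is an exact functor from finitely generated $\mathcal O[\mathrm{GL}_2(\mathbb F_q)]$-modules to finitely generated $R_\infty$-modules.
* **(P2)** The ideals $\mathfrak p_\sigma R_\infty$ are pairwise incomparable primes. For a Serre weight $\sigma$, the module $M_\infty(\sigma)$ is free of rank $r$ over $R_\infty/\mathfrak p_\sigma R_\infty$ if $\sigma\in W(\bar\rho)$, and is zero otherwise.
* **(P3)** If $L$ is a lattice in $\theta$ whose cosocle is a single weight of $W(\bar\rho)$, then $M_\infty(L)$ is a free module over $R_\infty\otimes_RR^\theta$.
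* **(P4)** Let $\tilde\chi$ be the Teichmüller lift of $\chi\ne\chi^s$, and $\theta=(\mathrm{Ind}\,\tilde\chi)[1/p]$. Then $U_p=\sum_{a\in\mathbb F_q}n([a])t$ acts on $M_\infty(\mathrm{Ind}\,\tilde\chi)[1/p]$ by a unit of $R^\theta[1/p]$ depending only on $\bar\rho$ and $\chi$. This unit interpolates the eigenvalue given by the local Langlands correspondence.

**Theorem 4.2.1** ([EGS15], [CEGGPS16], [BHHMS23]). *In the setting of §4.1, assume that $\bar\rho$ is semisimple and $12$-generic. Then $\pi$ has a central character and a patched module of some rank $r\ge1$, with $R_\infty$ a power series ring over $R$. Each $\sigma\in W(\bar\rho)$ has multiplicity $r$ in $\pi[\mathfrak m_{K_1}^2]$, where $\mathfrak m_{K_1}$ is the augmentation ideal of $K_1$.*

The construction, (P1) and (P4) are in [EGS15, §6] and [CEGGPS16, §§2, 4]. The supports are given by [GLS14] and [EGS15, §7]. Freeness and the last assertion are [BHHMS23, Prop. 8.2.3 and Thm. 8.3.11].

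**Remark 4.2.2.** The global statements of [BHHMS23] and [HW22] are written for quaternion algebras. Their proofs are arguments about patched modules and local deformation rings. In [BHHMS25, §§3.4.2, 3.4.4] they are applied unchanged to the unitary patching functor of [EGS15, §6.6]. We use them in the same way and do not repeat them.

**Corollary 4.2.3.** *The representation $\pi$ satisfies (A) and (B).*

*Proof.* We have $M_\infty(L)/\mathfrak m_\infty=\mathrm{Hom}_{G_0}(L,\pi)^\vee$. By (P2), $\mathrm{soc}_{G_0}\pi\cong\mathrm{soc}\,D_0(\bar\rho)^{\oplus r}$. By exactness, $M_\infty(\mathrm{soc}\,D_0(\bar\rho))=M_\infty(D_0(\bar\rho))$. So this isomorphism extends to an embedding $D_0(\bar\rho)^{\oplus r}\hookrightarrow\pi^{K_1}$. No weight of $W(\bar\rho)$ occurs in $\pi^{K_1}$ outside the socle, so the embedding is onto by maximality of $D_0(\bar\rho)$. This proves (A).

The local result [BHHMS23, Thm. 1.5] states that (A) and the last assertion of Theorem 4.2.1 imply (B). ∎

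**Theorem 4.2.4** ([DL21, Thm. 1.3], using [Br11, Thm. 6.4]). *There is a representation $\pi^{\min}$ with a patched module of rank $1$ for $\bar\rho$. It satisfies (A) with $r=1$, and its cycling constants $\nu$ satisfy $\mathbf V(\mathcal E(\nu))\cong\mathrm{ind}_K^{\otimes\mathbb Q_p}\bar\rho$.*

Here $\pi^{\min}$ is the representation $\pi_{\mathrm{glob}}(\bar\rho)$ of [DL21], where the result is stated for the dual of $\mathcal E(\nu)$ and for $\bar\rho^\vee$. It arises by patching at minimal level for a globalization of $\bar\rho$ [GK14, App. A], which need not be related to $\bar r$.

### 4.3. The cycling constants in arbitrary multiplicity

We show that $\pi$ has the same cycling constants as $\pi^{\min}$. The idea of passing between a principal series type and a type containing all of $W(\bar\rho)$, through a common quotient, is due to Dotto and Le [DL21, §4].

Let $M_\infty$ and $M'_\infty$ be the functors for $\pi$ and $\pi^{\min}$. A bar denotes reduction modulo the maximal ideal of $R_\infty$ or $R'_\infty$. Fix a basis of each $\sigma^{I_1}$. Then $\overline M_\infty(\sigma)=B_\sigma^\vee$, and $S$ has a bijective transpose $S^\vee:\overline M_\infty(\delta\sigma)\to\overline M_\infty(\sigma)$. The same holds for $M'_\infty$.

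**Lemma 4.3.1.** *Let $\tau=\delta\sigma$, and let $Q$ be the quotient of $\mathrm{Ind}\,\chi_\sigma$ with socle $\tau$. Fix maps $\tau\hookrightarrow Q\twoheadrightarrow\sigma$. There is $\beta\in R$ such that $\beta M_\infty(Q)\subseteq M_\infty(\tau)$ and the composite*
$$M_\infty(Q)\xrightarrow{\ \beta\ }\overline M_\infty(\tau)\xrightarrow{\ S^\vee\ }\overline M_\infty(\sigma)$$
*is the natural surjection. The same $\beta$ works for $M'_\infty$.*

*Proof.* Let $\mathcal I=\mathrm{Ind}\,\tilde\chi_\sigma$ and $\mathcal I^s=\mathrm{Ind}\,\tilde\chi_\sigma^s$. These are lattices in one type $\theta$, whose reduction is multiplicity free. Let $Q^s$ be the quotient of $\mathrm{Ind}\,\chi_\sigma^s$ with socle $\tau$, and $\widetilde P_\tau$ the projective cover of $\tau$ over $\mathcal O[\mathrm{GL}_2(\mathbb F_q)]$.

Lift $\widetilde P_\tau\to\tau\hookrightarrow Q^s$ to a map into $\mathcal I^s$, with image $L$. Lift $\widetilde P_\tau\to\tau\hookrightarrow Q$ to a map into $\mathcal I$. As $\mathrm{Hom}(\widetilde P_\tau,\theta)$ is a line, the second lift factors through an injection $\iota:L\to\mathcal I$.

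By Frobenius reciprocity, $\Pi$ induces an isomorphism $M_\infty(\mathcal I^s)\cong M_\infty(\mathcal I)$. Let $h:M_\infty(L)\to M_\infty(\mathcal I)$ be its restriction. The definition of $S$ says that $h$ lifts $S^\vee$ along $L\to\tau$ and $\mathcal I\to Q\to\sigma$, up to a unit independent of the patched module. We absorb this unit into $h$. Since $\overline M_\infty(\mathcal I)=B_\sigma^\vee=\overline M_\infty(\sigma)$, Nakayama's lemma shows that $h$ is surjective.

The intertwining map $\mathcal I\to\mathcal I^s$ is given by $\sum_an([a])\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, whose product with $\Pi$ is $U_p$. So $h\circ M_\infty(\iota)^{-1}$ is a fixed nonzero multiple of $U_p$ on $M_\infty(\mathcal I)[1/p]$. By (P4),
$$M_\infty(\iota)=\beta h$$
for some $\beta\in R^\theta[1/p]$, the same for both functors. As $h$ is surjective, $\beta$ preserves $M_\infty(\mathcal I)$, which is nonzero and free over a power series ring over $R^\theta$. Hence $\beta\in R^\theta$, and we lift it to $R$.

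Every element of $M_\infty(Q)$ is the image of some $h(m)$. Its product with $\beta$ is the image of $M_\infty(\iota)(m)$, which is the image of $m$ in $M_\infty(\tau)$. Since $h$ lifts $S^\vee$, both assertions follow. The same computation applies to $M'_\infty$. ∎

**Proposition 4.3.2.** *The representation $\pi$ has the cycling constants $\nu$ of $\pi^{\min}$.*

*Proof.* There is a tame type $\theta$ whose reduction has exactly the weights of $W(\bar\rho)$ as constituents, each once ([Dia07]; see [EGS15, §3.5]). Let $L_\sigma\subset\theta$ be a lattice with cosocle $\sigma$. It is unique up to homothety.

Fix $\sigma_0\in W(\bar\rho)$ and an arbitrary linear map $\bar g:\overline M_\infty(\sigma_0)\to\overline M{}'_\infty(\sigma_0)$. As $R_\infty$ is a power series ring over $R$, there is a local $R$-algebra map $R_\infty\to R'_\infty$. By (P3), $\bar g$ lifts to an $R_\infty$-linear map
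$$g:M_\infty(L_{\sigma_0})\to M'_\infty(L_{\sigma_0}).$$

We claim that $g(M_\infty(L))\subseteq M'_\infty(L)$ for every sublattice $L\subseteq L_{\sigma_0}$. By induction on the index, it suffices to pass from $L$ to a sublattice $L_1$ with $L/L_1\cong\sigma$ irreducible. The composite $M_\infty(L_1)\to M'_\infty(L)\to M'_\infty(\sigma)$ factors through $M_\infty(L_1/pL)$. This module is killed by $\prod_{\sigma'\ne\sigma}\mathfrak p_{\sigma'}$. By (P2), that ideal kills no nonzero element of $M'_\infty(\sigma)$. So the composite vanishes, which proves the claim.

Thus $g$ induces compatible maps on all subquotients of $L_{\sigma_0}$. In particular, through $L_\sigma\to\sigma$ it induces maps $g_\sigma:\overline M_\infty(\sigma)\to\overline M{}'_\infty(\sigma)$. These do not depend on the scaling of $L_\sigma$, and $g_{\sigma_0}=\bar g$.

Let $\tau=\delta\sigma$ and $Q$ be as in Lemma 4.3.1. There is at most one multiplicity free representation of $\mathrm{GL}_2(\mathbb F_q)$ with socle $\tau$ and cosocle $\sigma$ [BP12, Cor. 3.12]. So $Q$ is also a quotient of $L_\sigma$, and its socle is the image of a sublattice homothetic to $L_\tau$. Hence $g$ induces an $R$-linear map $M_\infty(Q)\to M'_\infty(Q)$ compatible with $g_\sigma$ and $g_\tau$. This map commutes with $\beta$. By Lemma 4.3.1, $\beta:M_\infty(Q)\to\overline M_\infty(\tau)$ is surjective and
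$$g_\sigma\circ S^\vee=S^\vee\circ g_{\delta\sigma}.$$

Going around the orbit $o$ of $\sigma_0$ gives $\bar g\circ(S^\vee)^{|o|}=\nu_o\,\bar g$. As $\bar g$ was arbitrary, $S^{|o|}=\nu_o$ on $B_{\sigma_0}$. ∎

*Proof of Theorem 1.3.1.* By Corollary 4.2.3 and Proposition 4.3.2, Theorem 1.3.2 applies to $\pi$ with the constants $\nu$ of $\pi^{\min}$. With Theorem 4.2.4 we obtain
$$V(\pi)\cong\mathbf V(\mathcal E(\nu))^{\oplus r}\cong\big(\mathrm{ind}_K^{\otimes\mathbb Q_p}\bar\rho\big)^{\oplus r}.\qquad∎$$

## References

* [Ber26] L. Bertoletti, *Finite length for unramified $\mathrm{GL}_2$: beyond multiplicity one, non-semisimple case*, arXiv:2607.23129.
* [BHHMS22] C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, *Multivariable $(\varphi,\mathcal O_K^\times)$-modules and local-global compatibility*, arXiv:2211.00438.
* [BHHMS23] The same authors, *Gelfand–Kirillov dimension and mod $p$ cohomology for $\mathrm{GL}_2$*, Invent. Math. 234 (2023).
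* [BHHMS25] The same authors, *Conjectures and results on modular representations of $\mathrm{GL}_n(K)$ for a $p$-adic field $K$*, Mem. Amer. Math. Soc. 315 (2025), no. 1598. Numbering follows the arXiv version.
* [BP12] C. Breuil, V. Paškūnas, *Towards a modulo $p$ Langlands correspondence for $\mathrm{GL}_2$*, Mem. Amer. Math. Soc. 216 (2012).
* [Br11] C. Breuil, *Diagrammes de Diamond et $(\varphi,\Gamma)$-modules*, Israel J. Math. 182 (2011).
* [Br14] C. Breuil, *Sur un problème de compatibilité local-global modulo $p$ pour $\mathrm{GL}_2$*, J. reine angew. Math. 692 (2014).
* [Br15] C. Breuil, *Induction parabolique et $(\varphi,\Gamma)$-modules*, Algebra Number Theory 9 (2015).
* [CEGGPS16] A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Paškūnas, S. W. Shin, *Patching and the $p$-adic local Langlands correspondence*, Camb. J. Math. 4 (2016).
* [Col10a] P. Colmez, *Représentations de $\mathrm{GL}_2(\mathbb Q_p)$ et $(\varphi,\Gamma)$-modules*, Astérisque 330 (2010).
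* [Col10b] P. Colmez, *$(\varphi,\Gamma)$-modules et représentations du mirabolique de $\mathrm{GL}_2(\mathbb Q_p)$*, Astérisque 330 (2010).
* [Dia07] F. Diamond, *A correspondence between representations of local Galois groups and Lie-type groups*, London Math. Soc. Lecture Note Ser. 320 (2007).
* [DL21] A. Dotto, D. Le, *Diagrams in the mod $p$ cohomology of Shimura curves*, Compositio Math. 157 (2021).
* [DLH26] A. Dotto, B. V. Le Hung, *Gelfand–Kirillov dimension and mod $p$ cohomology for inner forms of $\mathrm{GL}_2$*, arXiv:2604.15164.
* [DLLM26] A. Dotto, D. Le, B. V. Le Hung, S. Morra, *A note on finite length for $\mathrm{GL}_2$*, arXiv:2611.20896.
* [EGS15] M. Emerton, T. Gee, D. Savitt, *Lattices in the cohomology of Shimura curves*, Invent. Math. 200 (2015).
* [GK14] T. Gee, M. Kisin, *The Breuil–Mézard conjecture for potentially Barsotti–Tate representations*, Forum Math. Pi 2 (2014).
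* [GLS14] T. Gee, T. Liu, D. Savitt, *The Buzzard–Diamond–Jarvis conjecture for unitary groups*, J. Amer. Math. Soc. 27 (2014).
* [HW22] Y. Hu, H. Wang, *On the mod $p$ cohomology for $\mathrm{GL}_2$: the non-semisimple case*, Camb. J. Math. 10 (2022).
* [Koh17] J. Kohlhaase, *Smooth duality in natural characteristic*, Adv. Math. 317 (2017).
* [LvO96] H. Li, F. van Oystaeyen, *Zariskian filtrations*, Kluwer, 1996.
* [Wan24a] Y. Wang, *On the rank of the multivariable $(\varphi,\mathcal O_K^\times)$-modules associated to mod $p$ representations of $\mathrm{GL}_2(K)$*, arXiv:2404.00389.
* [Wan24b] Y. Wang, *Lubin–Tate and multivariable $(\varphi,\mathcal O_K^\times)$-modules in dimension 2*, arXiv:2404.00396.
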